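# On the geometry of second order differential equations rational in the first derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Systems of second order ordinary differential equations rational in the first derivatives are considered, in any dimension and with a denominator of any positive degree. Each system with nonzero resultant $\Omega$ is shown to determine a canonical symmetric affine connection, given by an explicit formula with denominator $\Omega^3$. For one equation with a linear denominator, its geodesics give the associated equation of Mikhailov and Sharipov. A criterion of point equivalence, a sharp bound on point symmetries, and a description of such systems on compact Kähler manifolds are derived.

## 1. Introduction.

The unparametrized geodesics of an affine connection on the plane satisfy an equation
$$y''=P+3Q\,y'+3R\,y'^2+S\,y'^3 \tag{1.1}$$
with coefficients depending on $x,y$. This form survives any change of the variables, and its theory goes back to Tresse and Cartan [1, 2]. The next class with this property is
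$$y''=\frac{P+4Q\,y'+6R\,y'^2+4S\,y'^3+L\,y'^4}{Y-X\,y'}. \tag{1.2}$$
To each irreducible fraction (1.2), Mikhailov and Sharipov [3] attached an equation (1.1) in a way that commutes with point transformations. This gave a necessary condition for point equivalence. Their construction relies on the right hand side having a single simple pole.

Let us drop the restrictions on both degree and dimension. Fix $n\geq2$ and $d\geq1$, and consider the unparametrized curves $x=(x^1,\dots,x^n)$ satisfying
$$q(x,\dot x)\,\ddot x\equiv p(x,\dot x)\pmod{\dot x}. \tag{1.3}$$
Here $q(x,v)$ is a form of degree $d$ in $v$, and the components $p^i(x,v)$ are forms of degree $d+2$. The coefficients are smooth real or holomorphic functions of $x$. With $x^1$ as the parameter, (1.3) is a system of $n-1$ equations rational in the first derivatives, and every such system can be written in this way. For $n=2$ we get
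$$y''=\frac{p^2(1,y')-y'\,p^1(1,y')}{q(1,y')}, \tag{1.4}$$
an arbitrary quotient of polynomials of degrees at most $d+3$ and $d$.

**Definition 1.1.** An *eigenline* of $p$ is a complex line $\mathbb Cv$ with $p(v)\in\mathbb Cv$. The pair $(q,p)$ is *nondegenerate* if $q$ vanishes on no eigenline of $p$. The equation (1.3) is nondegenerate if this holds at every point $x$.

Degenerate pairs form a hypersurface. For $n=2$, nondegeneracy says that the binary forms of degrees $d+3$ and $d$ in (1.4) are coprime. Every rational function of $y'$ other than a polynomial of degree at most three has such a representation. Its poles may be multiple, and they may merge as the point varies.

For general equations and systems, the equivalence method gives invariants and Cartan connections over the space of points *and directions*, away from the poles [1, 2, 4, 5]. The distinguished connections of [6] also live on that space and depend on a choice of scale. Invariant classes of third order equations were studied in [7], and equations (1.4) were treated as foliations in [8]. I know of no construction of an associated equation on the space of the variables $x$ for the classes (1.3) beyond the case $n=2$, $d=1$ of [3].

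The aim of this paper is to give one for all $n$ and $d$, and to obtain an affine connection rather than only its geodesics (Theorem 4.1). For $n\geq3$ this is impossible without a condition such as nondegeneracy (Theorem 4.3). Sections 5–7 contain the applications.

## 2. Point transformations.

Put $\mu=d+2$ and $m=n+d+1$. We sum over repeated upper and lower indices. For a point transformation $\tilde x=\tilde x(x)$ let
$$T^i_j=\frac{\partial\tilde x^i}{\partial x^j},\qquad H^i=\frac{\partial^2\tilde x^i}{\partial x^j\partial x^k}\,v^jv^k,\qquad \tau=\frac{v^i}{\det T}\,\frac{\partial\det T}{\partial x^i}.$$
Quantities with a tilde are evaluated at $\tilde x$ and $\tilde v=Tv$. The equation (1.3) transforms by the rule
$$\tilde q=q,\qquad \tilde p=Tp+qH. \tag{2.1}$$
It is unchanged by the gauge transformations
$$q\to\varphi\,q,\qquad p\to\varphi\,p+r\,v, \tag{2.2}$$
where $\varphi(x)\neq0$ and $r(x,v)$ is a form of degree $d+1$.

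There is no further freedom. If nondegenerate pairs $(q,p)$ and $(q',p')$ define the same curves, then $q'\,(p\wedge v)=q\,(p'\wedge v)$. By nondegeneracy no irreducible factor of $q$ divides $p\wedge v$. So $q$ divides $q'$, and likewise $q'$ divides $q$. Hence $q'=\varphi q$ and $(p'-\varphi p)\wedge v=0$, which is (2.2).

We shall often use the *model pair*
$$q=(v^1)^d,\qquad p=\bigl((v^2)^\mu,\dots,(v^n)^\mu,\,0\bigr). \tag{2.3}$$
It is nondegenerate, since $v^1=0$ and $p(v)\in\mathbb Cv$ give successively $v^2=0,\dots,v^n=0$. Let
$$\lambda_j=d+\mu^{1-j},\qquad A=\operatorname{diag}(\lambda_1,\dots,\lambda_n). \tag{2.4}$$
We have $d\lambda_1=\mu\lambda_{j+1}-\lambda_j=d(d+1)$. Hence the linear map $T=e^{sA}$ multiplies the model pair by $e^{-sd(d+1)}$. Note also that
$$d<\lambda_j\leq d+1,\qquad \lambda_j+\lambda_k>\lambda_i\quad\text{for all } i,j,k. \tag{2.5}$$

Denote by $E$ the space of pairs $(q,p)$ with constant complex coefficients.

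**Lemma 2.1.** *The degenerate pairs are the zeros of an irreducible homogeneous polynomial $\Omega$ on $E$ with real coefficients. It is unchanged by $p\to p+qc+rv$, where $c$ is any quadratic map. If $N=\deg\Omega$, then under (2.1)*
$$\tilde\Omega=(\det T)^{-N\beta}\,\Omega,\qquad \beta=\frac{d(d+1)}{\lambda_1+\dots+\lambda_n}, \tag{2.6}$$
*where $N\beta$ is an integer. Moreover, $(n+1)\beta\neq2d$.*

*Proof.* We use the standard construction of resultants [9]. For fixed $v\neq0$, the conditions $q(v)=0$ and $p(v)\in\mathbb Cv$ are $n$ independent linear conditions on $E$. So they define an irreducible subvariety of $\mathbb P^{n-1}\times E$ of dimension $\dim E-1$. Its projection to $E$ has a nonempty finite fibre: take $p^i=(v^i)^\mu$ and any $q$ vanishing on one of its finitely many eigenlines. The image is therefore an irreducible hypersurface. It is a cone stable under complex conjugation, and this gives $\Omega$.

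Linear automorphisms of $E$ preserving this hypersurface multiply $\Omega$ by constants. For $p\to p+qc+rv$ the constant is a nowhere vanishing polynomial in $(c,r)$, so it equals $1$. For $T\in GL_n$ it is a character, that is, an integer power of $\det T$. Applying $e^{sA}$ to the model pair determines the exponent, and (2.6) follows.

Finally, $(n+1)\beta=2d$ would make $2\sum\lambda_j$ an integer. But $\sum\lambda_j=nd+\sum\mu^{1-j}$, and $1<\sum\mu^{1-j}<\mu/(\mu-1)\leq3/2$. ∎

We call $\Omega$ the *resultant*. For $n=2$ it is the resultant of the two binary forms in (1.4).

## 3. Division by the denominator.

By (2.1), the quotient $p/q$ transforms like the right hand side of a geodesic equation, but it is not a polynomial. We need an invariant way to extract a polynomial from it.

Let $(q,p)\in E$ be nondegenerate. In the projective space $\mathbb P^n$ with coordinates $(t:v)$, consider the set $Z$ of common zeros of
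$$F^i=t^{d+1}v^i-p^i(v),\qquad i=1,\dots,n. \tag{3.1}$$
The point $o=(1:0)$ is a simple zero. At any other zero $v$ spans an eigenline, so $q(v)\neq0$. The eigenlines form a projective variety disjoint from the hypersurface $q=0$. Hence they are finite in number, and $Z$ is finite.

For a multi-index $\alpha$ and a homogeneous rational function $g(v)$ of degree $l$, define in the chart $t=1$
$$\omega_\alpha(g)=\frac{g\;dv^1\wedge\dots\wedge dv^n}{(F^1)^{\alpha_1+1}\cdots(F^n)^{\alpha_n+1}}.$$
In homogeneous coordinates the numerator acquires the factor $t^e$, where $e=\mu(|\alpha|+n)-l-n-1$. We need only the cases $(|\alpha|,l)=(2,2)$ and $(3,\mu+2)$. In both, $e=(d+1)(n+2)-1>0$, so no extra pole appears along $t=0$.

We use three standard properties of Grothendieck residues ([10, Ch. 5, §1], [11]).

* **(R1)** If $g$ is a polynomial, the residues of $\omega_\alpha(g)$ at the points of $Z$ sum to zero. This is the global residue theorem.
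* **(R2)** Under a holomorphic perturbation of the numerator and the denominators, the sum of the residues at the zeros arising from an isolated zero depends holomorphically on the parameters.
* **(R3)** Let $z$ be a simple zero in the chart $t=1$. Let $v_z(u)$ be the local solution of $v-p(v)=u$ with $v_z(0)=z$, and let $J=\det(1-\partial p/\partial v)$. Then $\operatorname{Res}_z\omega_\alpha(g)$ is the coefficient of $u^\alpha$ in $(g/J)(v_z(u))$.

For a form $h$ of degree $\mu$, define the quadratic form
$$\Lambda_{q,p}(h)(u)=-\sum_{|\alpha|=2}u^\alpha\sum_{z\in Z\setminus\{o\}}\operatorname{Res}_z\,\omega_\alpha(h/q). \tag{3.2}$$
It is linear in $h$. By (R2) it is holomorphic in $(q,p)$ wherever $\Omega\neq0$.

Call $p$ *generic* if (3.1) has exactly $\mu^n$ zeros, all in the chart $t=1$. They are then simple. Generic $p$ form a Zariski open set, which contains $p^i=(v^i)^\mu$. For such $p$, (R3) gives
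$$\Lambda_{q,p}(h)(u)=-\frac12\,\frac{d^2}{ds^2}\bigg|_{s=0}\ \sum_{p(z)=z\neq0}\frac{h}{qJ}\bigl(v_z(su)\bigr). \tag{3.3}$$

**Theorem 3.1.** *The operator (3.2) has the following properties.*

(a) *$\Lambda_{q,p}(qw)=w$ for every quadratic form $w$.*

(b) *It commutes with linear changes of $v$, and $\Lambda_{\varphi q,\varphi p}(\varphi h)=\Lambda_{q,p}(h)$ for $\varphi\neq0$.*

(c) *$\Lambda_{q,\,p+qc}=\Lambda_{q,p}$ for every quadratic map $c$.*

(d) *The matrix of $\Omega^3\Lambda_{q,p}$ in the monomial bases is polynomial in $(q,p)$, with real coefficients.*

*Proof.* (a) By (R1), $\Lambda_{q,p}(qw)=\sum u^\alpha\operatorname{Res}_o\omega_\alpha(w)$. We have $v_o(u)=u+O(|u|^\mu)$ and $J(0)=1$. So by (R3) this sum is $w(u)$.

(b) By continuity we may take $p$ generic. The first claim is clear from (3.3). For the second, choose $\theta$ with $\theta^{d+1}=\varphi$. The local solutions for $\varphi p$ are $\theta^{-1}v_z(\theta u)$, and the new Jacobian there equals $J(v_z(\theta u))$. Since $h/q$ has degree $2$, the factors $\theta^{-2}$ and $\theta^2$ in (3.3) cancel.

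(c) All pairs $(q,p+sqc)$ are nondegenerate. First let $p$ be generic. Each residue in (3.2) is an integral over a small torus, which may be kept fixed for small $s$. Differentiating under the integral gives
$$\frac{d}{ds}\bigg|_{s=0}\ \sum_{z\neq o}\operatorname{Res}_z\omega_\alpha(h/q)=\sum_{i=1}^n(\alpha_i+1)\sum_{z\neq o}\operatorname{Res}_z\omega_{\alpha+e_i}(h\,c^i),$$
where $e_i$ is the $i$-th unit multi-index. The denominator $q$ has cancelled, so (R1) applies. Each inner sum on the right is therefore minus the residue at $o$. By (R3), that residue is a Taylor coefficient of order $3$ of a function vanishing to order at least $\mu+2>3$. Hence it is zero.

Thus the derivative in the direction $qc$ vanishes for generic $p$. By continuity it vanishes at every nondegenerate pair. Integrating over $0\leq s\leq1$ gives (c).

(d) Near a generic $p$, the nonzero solutions $z=z(p)$ are holomorphic. The function $q(z(p))$ on $E$ has nonzero differential and vanishes only where $\Omega=0$. So it divides $\Omega$ locally. The term of (3.3) belonging to $z$ is a holomorphic function divided by $q(z)^3$.

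Therefore $\Omega^3\Lambda$ is holomorphic where $p$ is generic, as well as where $\Omega\neq0$. The remaining set is a proper subvariety of the irreducible hypersurface $\Omega=0$, so it has codimension at least two. Hence $\Omega^3\Lambda$ extends to an entire function on $E$. By (b) this function is homogeneous, so it is a polynomial. Its coefficients are real because (3.3) commutes with complex conjugation. ∎

## 4. Associated equation.

The operator $\Lambda_{q,p}$ still depends on the term $rv$ in (2.2). To remove this dependence, take the vector field $\xi=q\,v^i\,\partial/\partial x^i+p^i\,\partial/\partial v^i$ and put
$$\delta=\operatorname{div}\xi=v^i\frac{\partial q}{\partial x^i}+\frac{\partial p^i}{\partial v^i},\qquad \hat p=p-\frac{\delta}{m}\,v,\qquad G=\Lambda_{q,\hat p}(\hat p). \tag{4.1}$$
Here $\Lambda$ is applied to each component at each point $x$. The pair $(q,\hat p)$ has the same resultant as $(q,p)$, so $G$ is defined.

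First apply (2.2), and write $\sigma=\varphi^{-1}v^i\,\partial\varphi/\partial x^i$. By Euler's identity the divergence of $rv$ is $mr$. Hence
$$\delta\to\varphi\,\delta+\varphi\,q\,\sigma+mr,\qquad \hat p\to\varphi\Bigl(\hat p-q\,\frac{\sigma}{m}\,v\Bigr).$$
Up to the factor $\varphi$, the map $\hat p$ changes by a multiple of $q$. So Theorem 3.1 (a)–(c) gives
$$G\to G-\frac{\sigma}{m}\,v. \tag{4.2}$$

Now apply (2.1). The field $\xi$ is unchanged, while $d\tilde x\,d\tilde v=(\det T)^2\,dx\,dv$. Hence $\tilde\delta=\delta+2q\tau$, and $\hat p$ is replaced by $T\hat p+q\,(H-2\tau\,Tv/m)$. Again the added term is a multiple of $q$, and Theorem 3.1 gives
$$\tilde G=TG+H-\frac{2\tau}{m}\,Tv. \tag{4.3}$$

It remains to remove the last terms of (4.2) and (4.3). Put
$$B=G+\frac{1}{mN\,\Omega}\Bigl(v^i\frac{\partial\Omega}{\partial x^i}\Bigr)v,\qquad \operatorname{tr}B=\frac{\partial B^i}{\partial v^i}. \tag{4.4}$$
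Under (2.2) we have $\Omega\to\varphi^N\Omega$, so $B$ is gauge invariant. We also have $(T^{-1})^j_i\,\partial H^i/\partial v^j=2\tau$. With this, (2.6) and (4.3) give
$$\tilde B=TB+H-\frac{2+\beta}{m}\,\tau\,Tv,\qquad \operatorname{tr}\tilde B=\operatorname{tr}B+\frac{2d-(n+1)\beta}{m}\,\tau.$$
The last coefficient is nonzero by Lemma 2.1. We may therefore define
$$\Gamma=B+\frac{2+\beta}{2d-(n+1)\beta}\,(\operatorname{tr}B)\,v. \tag{4.5}$$
Then $\tilde\Gamma=T\Gamma+H$. This is the transformation rule of a symmetric connection with Christoffel symbols $-\Gamma^i_{jk}$, where $\Gamma^i=\Gamma^i_{jk}v^jv^k$. Together with Theorem 3.1 (d), this proves the main result.

**Theorem 4.1.** *For all $n\geq2$ and $d\geq1$, a nondegenerate equation (1.3) determines a symmetric affine connection $\nabla$ with the geodesic equation*
$$\ddot x=\Gamma(x,\dot x), \tag{4.6}$$
*where $\Gamma$ is given by (3.2), (4.1), (4.4) and (4.5). The connection does not depend on the gauge (2.2), and its construction commutes with point transformations. The quantities $\Omega^3\Gamma^i_{jk}$ are universal real polynomials in the coefficients of $q$ and $p$ and their first derivatives.*

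We call $\nabla$ the *associated connection*. The formula has no singularity where the hypersurface $q=0$ acquires singular points or multiple components. No uniqueness among all covariant constructions is asserted.

**Theorem 4.2.** *Every nondegenerate equation (1.4) has a canonically associated equation of the form (1.1), namely*
$$y''=G^2(1,y')-y'\,G^1(1,y'). \tag{4.7}$$
*For $d=1$ it is the associated equation of [3].*

*Proof.* Since $\Gamma\equiv G\pmod v$, equation (4.7) describes the unparametrized geodesics of $\nabla$.

Let $d=1$. Both constructions are covariant, so we may compare them at one point in convenient coordinates. Straighten the direction field $q=0$ and choose the gauge $q=v^1$. Then $X=0$, $Y=1$ and $L\neq0$ in (1.2). In such coordinates, the equation of [3] is obtained by subtracting $(S+Ly')^4/L^3$ from the right hand side. A substitution $y\to y+\mathrm{const}\cdot x$ makes $S=0$ at the chosen point. There the result of [3] is $P+4Qy'+6Ry'^2$.

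At that point we can take $p=p_0+qc$, where
$$p_0=\bigl(-L(v^2)^3,\,0\bigr),\qquad c=\bigl(0,\ P(v^1)^2+4Qv^1v^2+6R(v^2)^2\bigr).$$
Then $\delta$ is divisible by $q$, and Theorem 3.1 gives $G\equiv\Lambda_{q,p_0}(p_0)+c\pmod v$. The maps $e^{sA}$ multiply $(q,p_0)$ by constants. So the quadratic map $\Lambda_{q,p_0}(p_0)$ commutes with them, and by (2.5) it is zero. Hence (4.7) gives the same polynomial. ∎

To see what happens without nondegeneracy, let $n\geq3$ and take $q=v^1$, $p^3=(v^2)^3$, with the other $p^i$ zero. With $x^1$ as the independent variable, this is the submaximally symmetric system of [12, 13]:
$$(x^3)''=\bigl((x^2)'\bigr)^3,\qquad (x^i)''=0\quad(i\neq1,3). \tag{4.8}$$

**Theorem 4.3.** *On no nonempty open set is there an affine connection whose unparametrized geodesics are preserved by all infinitesimal point symmetries of (4.8). So for $n\geq3$ no covariant construction of an associated equation covers all systems (1.3).*

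*Proof.* Unparametrized geodesics are described by the trace-free part $K^i_{jk}$ of the symmetrized Christoffel symbols. Translations preserve (4.8), so the $K^i_{jk}$ are locally constant. The fields $\sum w_i\,x^i\partial_i$ with $w_3=3w_2-w_1$ are also symmetries. No relation $w_i=w_j+w_k$ holds for all such weights. Hence $K=0$, and the geodesics are straight lines.

Now consider the field $x^1\partial_2+\frac32(x^2)^2\partial_3$. It leaves $(x^2)''$ fixed, and on solutions it varies both sides of the first equation by $3((x^2)')^2$. So it is a symmetry. Its quadratic part is not a multiple of the Euler field, so it does not preserve straight lines. ∎

## 5. Special coordinates.

From now on all equations are nondegenerate. Say that an equation is in *normal form* near $x=0$ if
$$\Gamma(x,x)=0,\qquad \partial p^i/\partial v^i=0,\qquad \Omega=\mathrm{const}. \tag{5.1}$$

**Theorem 5.1.** *Near every point, (1.3) can be brought to normal form. Two germs of equations are point-equivalent if and only if their normal forms differ by a linear change of $x$ and a constant factor. Every point equivalence between normal forms that fixes the origin is linear.*

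*Proof.* The first condition in (5.1) says that the rays $s\mapsto sx$ are geodesics of $\nabla$, that is, the coordinates are normal for $\nabla$. Such coordinates exist and are unique up to a linear map. The other two conditions are met by a unique choice of $r$ and a choice of $\varphi$ unique up to a constant. Linear maps preserve both. Finally, by Theorem 4.1 every point equivalence carries normal coordinates to normal coordinates. ∎

This criterion is both necessary and sufficient. It needs no assumption on the ranks of differential invariants.

**Corollary 5.2.** *If two analytic germs can be made to agree to every finite order by transformations (2.1) and (2.2), then they are analytically point-equivalent.*

*Proof.* Their normal forms are analytic. For a given initial frame and $\varphi(0)=1$, each finite jet of a normal form depends only on a finite jet of the equation. So for each $k$ there is a pair $(T,\varphi)\in GL_n\times GL_1$ matching the $k$-jets of the two normal forms. The sets of such pairs form a decreasing sequence of nonempty Zariski closed sets. The sequence stabilizes, so one pair matches the whole Taylor series. ∎

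## 6. Point symmetries.

Let $E_0\subset E$ be the subspace where $\partial p^i/\partial v^i=0$, and let
$$\mathcal X=\mathbb P(E_0)\setminus\{\Omega=0\}.$$
This is an affine variety with an action of $GL_n(\mathbb C)$. By (2.1) and Theorem 4.1, the pair $(q,\,p-q\Gamma)$ is a tensor. Adding a unique term $rv$ puts it in $E_0$. We obtain a gauge invariant field $\Pi(x)\in\mathcal X$, and the equation is recovered from $\nabla$ and $\Pi$.

**Lemma 6.1.** *The stabilizer of a point of $\mathcal X$ has dimension at most one. If the dimension is one, the point is linearly equivalent to the model pair (2.3). For a real point the equivalence can be chosen real.*

*Proof.* First suppose that the point $[q,p]$ is fixed by a nontrivial homomorphism $T:\mathbb C^*\to GL_n$. Then for some integer $\chi$,
$$q(T(s)v)=s^\chi q(v),\qquad p(T(s)v)=s^\chi\,T(s)\,p(v).$$
Let $V_a$ be the weight spaces of $T$. Put $f(a)=\mu a-\chi$, $a_1=\chi/d$ and $a_*=\chi/(d+1)$. Then $p$ maps $V_a$ to $V_{f(a)}$, and $q$ vanishes on $V_a$ unless $a=a_1$. The map $f$ fixes $a_*$ and multiplies distances from it by $\mu$.

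Let $a\neq a_1$ be a weight. By nondegeneracy $p$ has no eigenline in $V_a$, and in particular no nontrivial zero there. So $f(a)$ is a weight and $\dim V_a\leq\dim V_{f(a)}$. Also $a\neq a_*$, because a homogeneous map of degree $\mu$ from a nonzero space to itself always has an eigenline. Indeed, by Bézout's theorem the simple zero $o$ cannot be the only zero of the corresponding system (3.1).

There are finitely many weights, so iterating $f$ takes each of them to $a_1$. If $\chi=0$, this forces all weights to vanish. Hence $\chi\neq0$ and $a_1\neq a_*$. Then $f(a_1)$ is not a weight, so $p$ vanishes on $V_{a_1}$. Thus $q$ has no nontrivial zero on $V_{a_1}$, and $\dim V_{a_1}=1$. All weights are therefore simple, and they are
$$a_*+\mu^{1-j}(a_1-a_*)=\frac{\chi}{d(d+1)}\,\lambda_j,\qquad j=1,\dots,n. \tag{6.1}$$

In a basis of weight vectors, $q$ is a multiple of $(v^1)^d$, and we scale the pair so that $q=(v^1)^d$. A monomial $v^{j_1}\cdots v^{j_\mu}$ can occur in $p^i$ only if $\sum_k\mu^{-j_k}=\mu^{-i}$. Let $j$ be the largest of the $j_k$. Then $j>i$. Multiplying the relation by $\mu^j$ shows that the number of indices equal to $j$ is divisible by $\mu$. So all of them equal $j$, and $j=i+1$.

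Thus $p^n=0$ and $p^i=c_i(v^{i+1})^\mu$ for $i<n$, with $c_i\neq0$ by nondegeneracy. The scaling $\tilde v^i=b_iv^i$ replaces $c_i$ by $c_i\,b_1^d\,b_i\,b_{i+1}^{-\mu}$. Taking $b_1=1$ and solving successively makes all $c_i=1$.

Next consider a point with a closed orbit. The orbit is affine, so the stabilizer $U$ is reductive by Matsushima's theorem [14]. The weights (6.1) all have the same sign. Hence the reductive group $U\cap SL_n$ contains no nontrivial torus and is finite. So $\dim U\leq1$. In the case of equality $U$ contains a torus, and the point is the model.

A nonclosed orbit has a closed orbit of smaller dimension in its closure. Its stabilizer is therefore finite.

Finally, let a real point have a one-dimensional stabilizer. Its Lie algebra has a real generator conjugate to a multiple of $A$. The trace shows that the multiple is real, so the weight basis can be chosen real. For odd $d$ the scaling above is real. For even $d$, first reach $c_i=\pm1$ with positive $b_i$, and then take $b_i=c_i$ for $i<n$ and $b_n=1$. ∎

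**Theorem 6.2.** *At any point, the Lie algebra $\mathfrak g$ of germs of infinitesimal point symmetries of a nondegenerate equation (1.3) has dimension at most $n+1$. Equality holds exactly when the germ is point-equivalent to the equation with the constant coefficients (2.3).*

*Proof.* Use normal coordinates centred at the point. Symmetries vanishing at $0$ are linear by Theorem 5.1, and they stabilize $\Pi(0)$. So Lemma 6.1 gives $\dim\mathfrak g\leq n+1$. The model attains the bound, with the translations and the field $\zeta=\sum\lambda_jx^j\partial_j$.

Let $\dim\mathfrak g=n+1$. Then $\mathfrak g$ is transitive at $0$. By Lemma 6.1 we may assume that $\Pi(0)$ is the model and that $\zeta\in\mathfrak g$. Invariance of $\nabla$ under the flow of $\zeta$ gives
$$\Gamma^i_{jk}(x)=e^{s(\lambda_j+\lambda_k-\lambda_i)}\,\Gamma^i_{jk}(e^{sA}x),\qquad s\leq0.$$
Letting $s\to-\infty$ and using (2.5), we get $\Gamma=0$. So all symmetries are affine vector fields.

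The eigenvalues of $\operatorname{ad}\zeta$ are $-\lambda_j<-1$ on constant fields, and $\lambda_j-\lambda_k\in(-1,1)$ on linear fields. Hence the constant part of a symmetry is again a symmetry. By transitivity $\mathfrak g$ contains all translations. So $\Pi$ is constant, and the equation is the model. ∎

For $n=2$ the model is $y''=-y'^{\,d+3}$, and the bound $3$ is classical [1]. For $n\geq3$, the sharp bound over all systems not equivalent to the straight lines is $(n-1)^2+5$ [13]. Nondegeneracy lowers it to $n+1$.

## 7. Equations on compact manifolds.

An equation (1.3) on a complex manifold $M$ is given by holomorphic pairs in charts, related on overlaps by (2.1) and (2.2). Nondegeneracy means that the direction field induced by $\xi$ on $\mathbb P(TM)$ has no singular points. This field is tangent to the fibres along $q=0$, so it falls outside the holomorphic path geometries classified in [15].

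**Theorem 7.1.** *Let a compact connected Kähler manifold carry a nondegenerate equation (1.3) with $d\geq1$. Then it has a finite unramified covering by a complex torus, on which the equation has constant coefficients. Conversely, every complex torus of dimension $n\geq2$ carries such equations for every $d\geq1$.*

*Proof.* Theorem 4.1 gives a holomorphic affine connection on the manifold. A compact Kähler manifold with such a connection is finitely covered by a torus: its real Chern classes vanish, and Yau's theorem applies (see [16]).

In flat coordinates on the torus, the $\Gamma^i_{jk}$ are global holomorphic functions, and $\Pi$ is a holomorphic map into the affine variety $\mathcal X$. Both are therefore constant, and they determine the equation. For the converse take (2.3). ∎

The Kähler assumption is needed, since the model equation descends to the Hopf manifold $(\mathbb C^n\setminus0)/\langle e^A\rangle$.

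## 8. Acknowledgments.

The notion of an associated equation, and the use of $\Omega$ as a relative invariant in the case (1.2), are due to Mikhailov and Sharipov [3]. Subtracting a divergence in (4.1) adapts Thomas's normalization of projective connections [17]. Its use along $q=0$ was suggested by Bott's partial connection of a foliation [18]. Theorem 3.1 (a) is a form of the classical Euler–Jacobi identity.
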